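\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\Sp{\mathrm{Sp}}\def\PSp{\mathrm{PSp}}\def\SL{\mathrm{SL}}\def\PSL{\mathrm{PSL}}
\def\SU{\mathrm{SU}}\def\PSU{\mathrm{PSU}}\def\GU{\mathrm{GU}}
\def\cl{\operatorname{cl}}\def\F{\mathbb F}\def\tG{\widetilde G}
\def\<{\langle}\def\>{\rangle}\def\eps{\varepsilon}

\begin{document}
\title{The binary actions of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the binary actions of all finite non-abelian simple groups. Apart from two symplectic families, every proper point stabiliser is abelian. The stabilisers are listed explicitly, except in one family, which is described by a condition on products of conjugacy classes.
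\end{abstract}
\maketitle

\section{Introduction}

An action of a finite group $G$ on a finite set is \emph{binary} if two tuples of points lie in the same orbit whenever all their corresponding pairs do. These are the actions of relational complexity $2$, and they correspond to homogeneous edge-coloured directed graphs. The primitive ones are known \cite{GLS22}.

Gill and Guillot began the study of arbitrary binary actions of simple groups. They settled the alternating groups \cite{GG1}, the groups $\PSL_2(q)$ and ${}^2B_2(q)$, and stabilisers of even order in groups with one class of involutions \cite{GG2}. With Liebeck they restricted stabilisers of even order in characteristic $2$ \cite{GGL}. Del Valle and Gill \cite{dVG} treated the sporadic groups and their covers. They also announce work with Liebeck on Lie rank at most $2$, which will overlap with ours and which we do not use.

Here we pass from the sporadic groups to all simple groups. A \emph{triangle} is a triple $(x_1,x_2,x_3)$ with $x_1x_2x_3=1$. An involution is \emph{solitary} if it is not a product of two of its conjugates. In a symplectic space, $P$ denotes a non-degenerate plane and $t_a$ the transvection $u\mapsto u+(u,a)a$. In a symplectic or unitary group, $T_e$ is the group of transvections with centre $\<e\>$. We regard $A_5$ as $\SL_2(4)$, $\PSp_4(3)$ as $\PSU_4(2)$, $G_2(2)'$ as $\PSU_3(3)$ and the Tits group as sporadic. Orthogonal groups have dimension at least $7$.

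\begin{thm}\label{main}
Let $G$ be a finite non-abelian simple group and $1<H<G$. The action of $G$ on $(G:H)$ is binary if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $H$ appears in Table~\ref{tab}.
\item[(ii)] $G$ is classical, $q$ is odd, and $H$ is generated by a solitary involution. These involutions are listed in Proposition~\ref{sol}.
\item[(iii)] $G=\Sp_{2m}(2)$ with $m\ge3$, or $G=\PSp_{2m}(3)$ with $m\ge4$, and $H=\Sp(P)$.
\item[(iv)] $G=\PSp_n(q)$ or $\PSU_n(q)$ with $n\ge4$ and $q$ odd. The group $H$ is abelian, has one involution, has a subgroup of index $2$ as in (i) or (ii), and satisfies

$(*)$ every triangle of conjugates of elements of $H$ lies in a conjugate of $H$.
\end{enumerate}
\end{thm}

\begin{table}[h]
\small
\begin{tabular}{|l|p{7.2cm}|p{6.8cm}|}\hline
&$G$&$H$\\\hline
1&$\PSp_{2m}(q)$, with $m\ge2$ or $q$ even; $\PSU_n(q)$, $n\ge3$&$T_e$; in $\Sp_4(2^a)$ also a short root subgroup\\
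2&$\PSp_{2m}(9)$, $m\ge2$&a subgroup of order $3$ of $T_e$\\
3&$\PSp_{2m}(3)$, $m\ge3$&$\<t_at_b\>$, with $a,b$ independent and orthogonal\\
4&$\PSp_{2m}(q)$, $q\equiv2\pmod3$, with $m\ge3$ and $q$ odd, or $m=1$ and $q$ even&a subgroup of order $3$ of $\Sp(P)$\\
5&$\PSU_n(q)$, $n\ge4$&the image of a group of pseudo-reflections with a common non-isotropic centre\\
6&$G_2(q)$, $2<q\equiv2\pmod3$&the centre of a subgroup $\SU_3(q)$\\
7&${}^2B_2(q)$, $q\ge8$; ${}^2G_2(q)$, $q\ge27$&the centre of a Sylow $p$-subgroup, $p\mid q$\\
8&$\mathrm{Co}_2,\mathrm{Fi}_{22},\mathrm{Fi}_{23},\mathbb B$; $\mathrm{McL},\mathrm{Ly}$&$\<g\>$ with $g\in\mathrm{2A}$; $g\in\mathrm{3A}$, respectively\\\hline
\end{tabular}
\caption{The basic stabilisers.}\label{tab}
\end{table}

The intransitive case reduces to a test on three points.

\begin{thm}\label{intrans}
An action of a finite non-abelian simple group $G$ is binary if and only if every point stabiliser is $1$, $G$ or as in Theorem~\ref{main}, and any three point stabilisers satisfy
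\begin{equation}\label{triple}
H_1\cap H_2H_3\subseteq(H_1\cap H_2)(H_1\cap H_3).
\end{equation}
\end{thm}

\noindent\textsc{Remarks.} (1) It was expected in \cite{GGL} that in characteristic $2$ a stabiliser of even order is always a root subgroup. Case (iii) disproves this. Case (ii), with the rows of order $2$ in the table, solves the problem in \cite{GG2} of finding all involution classes whose Gill--Guillot graph is edgeless.

(2) Case (iv) occurs (Proposition~\ref{four}), but we do not turn $(*)$ into a list of classes. We also do not treat proper covers.

(3) The list for covers in \cite[Theorem 1.1]{dVG} is incomplete. By that theorem $2.\mathrm{Co}_1$ is binary on the cosets of $\<h\>$, for $h\in\mathrm{3a}$. The centraliser $6.\mathrm{Suz}$ of another element of $\mathrm{3a}$ contains such an $h$ outside its centre. By restriction, $6.\mathrm{Suz}$ has a faithful binary action with stabiliser of order $3$. We use \cite{dVG} only for simple groups.

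\medskip
The proof uses the classification of finite simple groups, and no computer calculation beyond those in the cited papers. Section~\ref{mach} sets up the tools, Section~\ref{class} proves Theorem~\ref{main}, and Section~\ref{last} proves Theorem~\ref{intrans}.

\section{General machinery}\label{mach}

\subsection{Closed subgroups}
By definition, an action is binary exactly when any pairwise intersecting right cosets of point stabilisers have a common element. This property passes to intersections of stabilisers and to orbits of subgroups containing a stabiliser.

Suppose that $G$ is binary on $(G:H)$. Call an intersection of conjugates of $H$ \emph{closed}. Then $G$ is binary on the cosets of every closed subgroup. For a subset $X$ of a conjugate of $H$, let $\cl(X)$ be the least closed subgroup containing $X$. It is normalised by $N_G(X)$. Call $x$ \emph{generic} if $\cl(x)$ is a conjugate of $H$.

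Part (a) of the next lemma is the basic criterion of \cite{GG1}, and (b) is a form of the commuting graph argument given there.

\begin{lemma}\label{tri}
Let $(x_1,x_2,x_3)$ be a triangle with $x_i\in K_i$ and $K_i$ closed.
\begin{enumerate}
\item[(a)] There are $a\in K_1\cap K_3$, $b\in K_1\cap K_2$ and $c\in K_2\cap K_3$ with $x_1=ab$, $x_2=b^{-1}c$ and $x_3=c^{-1}a^{-1}$.
\item[(b)] If $x_1$ normalises $K_2$ and has order divisible by a prime $r$ modulo $K_2$, then $r$ divides $|K_1\cap K_3:K_1\cap K_2\cap K_3|$.
\item[(c)] If $a$ centralises $x_1,x_3$ and $b$ centralises $x_1,x_2$, then the $x_i$ commute. In particular they commute if the $K_i$ are abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
The cosets $K_1$, $K_2$, $K_3x_1$ meet pairwise, so have a common element $b$. Put $a=x_1b^{-1}$ and $c=bx_2$. In (b), $a$ and $x_1$ have the same image in $N_G(K_2)/K_2$. In (c), both $a$ and $b$ centralise $x_2$.
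\end{proof}

We call $(a,b,c)$ a \emph{decomposition}. Unless stated otherwise $K_i=\cl(x_i)$, so (b) applies to commuting triangles. If the $x_i$ are generic and $x_1\in H$, then either the triangle \emph{stays} in $H$, or the $K_i$ are distinct and meet in smaller closed subgroups.

\begin{lemma}\label{conv}
Suppose that an action satisfies \eqref{triple}. Suppose also that, in each stabiliser $H\ne G$, any pairwise intersecting cosets of subgroups $H\cap G_\beta$ have a common element. Then the action is binary. The second hypothesis holds if $H$ is abelian and these subgroups generate a distributive lattice.
\end{lemma}
\begin{proof}
Intersect a pairwise intersecting family of cosets with one of its proper members. By \eqref{triple} the new cosets still meet pairwise. The last statement is the Chinese remainder theorem.
\end{proof}

In particular, a TI-subgroup gives a binary action if and only if no triangle has non-trivial entries in three distinct conjugates of it \cite{GG2}. We need the following known results.

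\begin{thm}\label{known}
\begin{enumerate}
\item[(a)] Theorem~\ref{main} holds for alternating groups \cite{GG1}, for $\PSL_2(q)$ and ${}^2B_2(q)$ \cite{GG2}, and for sporadic groups \cite{dVG}. Rows 1 and 7 give binary actions \cite{GG2,GGL}.
\item[(b)] Let $G$ be simple and binary on $(G:H)$, with $H<G$ of even order. If $G$ has one class of involutions, then $G$ is $\SL_2(2^a)$, ${}^2B_2(2^a)$ or $\PSU_3(2^a)$, and $H$ is in Table~\ref{tab} \cite{GG2}. If $G$ is of Lie type in characteristic $2$, then $H$ contains a subgroup from row 1 or 7 \cite[Theorem 1]{GGL}.
\item[(c)] Let $x$ be a non-root involution of a simple group $\Sp_n(2^a)$ or $\PSU_n(2^a)$. Join two conjugates of $x$ when their product is conjugate to $x$. The component of $x$ generates either the whole group or a subgroup containing an involution $y$ with $y-1$ of rank $2$ \cite[Theorem 2]{GGL}.
\item[(d)] If, in a binary action, the stabiliser of a subset is $2$-transitive on it, then it induces the full symmetric group \cite[Lemma 1.7.8]{GLS22}.
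\end{enumerate}
\end{thm}

\begin{lemma}\label{dih}
Let $p$ be odd, and let $y$ act irreducibly, with order greater than $2$, on an $\F_p$-space $A$. Suppose that each $v\ne0$ is fixed by an automorphism $b_v$ of $A$ inverting $y$. Then the $b_v$ are involutions, and $b_vb_w=-1$ for some $v,w$.
\end{lemma}
\begin{proof}
Identify $A$ with the field $\F_p[y]$, and let $\sigma$ be its automorphism inverting $y$. Then $b_v$ is $u\mapsto v(u/v)^\sigma$. Choose $v,w$ with $(v/w)^\sigma=-v/w$.
\end{proof}

\subsection{Triangles in groups of Lie type}
Let $G=\tG/Z$ be simple of Lie type over $\F_q$, of characteristic $p$, with $\tG$ the fixed points of a simply connected algebraic group. Let $h$ be the Coxeter number. A semisimple element is \emph{regular} if its connected centraliser is a torus. We use standard facts from \cite{GLS3} and \cite{BHR,KL} freely.

A classical group has natural module $V$, of dimension $n$. The \emph{support} of $x$ is $[V,x]$, and its dimension is the \emph{rank} of $x$. If two isometries have independent supports, then the support of their product is the sum of the two.

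\begin{lemma}\label{mac}
Let $y\in\Sp_{2m}(q)$ be semisimple of odd order, with $y^3\ne1$. Then $y$ lies in a non-commuting triangle of its conjugates.
\end{lemma}
\begin{proof}
The element $y$ lies in a product of groups $\SL_2(q^d)$. In $\SL_2(q^d)$ every triple of traces is realised by a triangle \cite{Mac}. If all three traces are $\tau$, then $(x_1x_2-x_2x_1)^2=-(\tau+1)(\tau-2)^2$. This is non-zero in a factor where $y^3\neq 1$.
\end{proof}

\begin{lemma}\label{nonreg}
Suppose that $G$ is not a Suzuki or Ree group. Let $y\in\tG$ be semisimple and not regular, and let $u\in\<y^2\>$ be non-central. Then either $y$ normalises a $p$-group $Q$ containing $v,w$ with
\begin{equation}\label{heis}
yy^v=(y^2)^w\quad\text{and}\quad[u,w]\ne1,
\end{equation}
or one of the following holds:
\begin{enumerate}
\item[(a)] $G$ is unitary and $u$ is a scalar multiple of a pseudo-reflection;
\item[(b)] $G$ is symplectic, $q$ is odd, $u\in\pm\Sp(P)$, and $y$ is irreducible on $P$ and has an eigenvalue $\pm1$ on $P^\perp$;
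\item[(c)] $G=\Omega_{2m+1}(q)$ and $u$ acts as the negative of a reflection;
\item[(d)] $u$ generates a group in row 6.
\end{enumerate}
In (a)--(c), if $y$ has order $4$ modulo $Z$ then $q\equiv3\pmod4$.
\end{lemma}
In \eqref{heis}, $y$ and $y^v$ do not commute, and they generate a group of order divisible by $p$.
\begin{proof}
Take a Frobenius-stable Borel subgroup and maximal torus of the centraliser of $y$. Let $\Phi$ be the root system of $G$, and $\Psi$ the set of roots vanishing on $u$. Let $\beta_1,\dots,\beta_d$ be the highest roots of one Frobenius orbit of components of the centraliser of $y$. Grade $\Phi$ by $\sum\beta_i^\vee$, and let $Q_j\le \tG$ be the unipotent group of degrees at least $j$. Put $Q=Q_1$. The only roots of degree at least $2$ that vanish on $y$ are the $\beta_i$.

For $w\in Q$, the element $y^{-1}(y^2)^w$ is $Q$-conjugate to $y\kappa(w)$ with $\kappa(w)\in C_Q(y)$. Passing to $Q/Q_2$ shows that $\kappa(w)$ lies in $C_{Q_2}(y)\cong\F_q^d$. It can therefore be computed in $\bar Q=Q/Q_3[Q_2,y]$, and it depends only on $wQ_2$. On $W=[Q/Q_2,u]$ it is given by $d$ quadratic forms over $\F_q$. We obtain \eqref{heis} whenever $\kappa(w)=1$ and $[u,w]\ne1$.

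Assume that \eqref{heis} has no solution. Then $u$ centralises $Q_2$, and $\dim W\le2d$ by the Chevalley--Warning theorem. The reflections in the $\beta_i$ preserve $\Psi$, so $\sum_i|\<\alpha,\beta_i^\vee\>|\le1$ for $\alpha\notin\Psi$. With $\beta=\beta_1$ it follows that
\[\sum_{\alpha\in\Phi\setminus\Psi}\<\alpha,\beta^\vee\>^2=\frac{2\dim W}{d}\le4.\]
Let $\Psi_1$ be the component of $\Psi$ containing $\beta$. If $\beta$ is short, then $\Psi_1$ contains the long roots not orthogonal to $\beta$. So the sum equals $4\rho\,(h^\vee(\Phi)-h^\vee(\Psi_1))$, where $h^\vee$ is the dual Coxeter number, $\rho=1$ for long $\beta$, and $\rho\ge2$ for short $\beta$. Hence $\beta$ is long and the difference is $1$. Thus $(\Phi,\Psi_1)$ is $(A_l,A_{l-1})$, $(C_l,C_{l-1})$, $(B_l,D_l)$ or $(G_2,A_2)$.

If $G$ is linear, then $y$ normalises an abelian unipotent radical not centralised by $u$, and \eqref{heis} can be solved there. In the other cases, $\kappa$ vanishes on $W$ if $\bar Q$ is abelian, as it is in type $C$ for even $q$. It also vanishes on any eigenvector of $y$ in $W$, because an $\F_q$-line has abelian preimage in $\bar Q$. So $y$ has no such eigenvector, and the stated conditions follow.
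\end{proof}

Part (a) of the next lemma is Gow's argument \cite{Gow}.

\begin{lemma}\label{reg}
Suppose that $G$ is not $\PSL_2(q)$ or ${}^2B_2(q)$.
\begin{enumerate}
\item[(a)] Let $y_1,y_2,y_3\in\tG$ be regular with the same centraliser $T$. The number of ways of writing $y_3$ as a conjugate of $y_1$ times a conjugate of $y_2$ is congruent modulo $p$ to a unit $\nu$ depending only on $T$.
\item[(b)] If $x\in G$ is regular of odd prime order $r$, then some triangle of conjugates of generators of $\<x\>$ lies in no conjugate of $\<x\>$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The number is $|T|^{-2}\sum_\chi\frac{|\tG|}{\chi(1)}\chi(y_1)\chi(y_2)\overline{\chi(y_3)}$. Only the Steinberg character contributes modulo $p$, and its value on each $y_i$ is a sign depending on $T$.

(b) Suppose not. Lift $x$ to $\tG$ and put $X=\<x\>Z\setminus Z$. Fix a class $C$ meeting $X$, and sum (a) over the $f$ classes meeting $X$. This gives
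\[f\nu\equiv|C\cap X|-|C\cap xZ|\pmod p.\]
Let $C$ run over the classes of the generators of $\<x\>$. The first term is constant. For the class of $x$, the second term divides $|Z|$, so is prime to $p$. Hence every such $C$ meets $xZ$, and all generators of $\<x\>$ are conjugate in $G$.

A regular element has $r\ge h$. If $r>h$, then $r$ does not divide the order of the Weyl group, and some Weyl element has an eigenvalue of order $r-1$; so $r-1\le h$. Thus $r=h+1$, or $r=h$ in type $A$. In each case the regular elements of order $r$ form one class of $G$. It remains to find a triangle, which will be non-commuting in $\tG$.

In type $C$ use Lemma~\ref{mac}. In types $A$, $B$ and $D$, we may take $x$ to be the cycle $(0,1,\dots,r-1)$, acting on the permutation module up to trivial summands. If $r\ge5$ and $s=(0,2,4)$, then $xs$ and $x^2s$ are $r$-cycles. If $r=3$, use $x$ and $sx$ with $s$ diagonal and non-central.

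In $F_4$, $E_7$ and $E_8$, of rank $l$, the least non-trivial character degree $D$ satisfies $(q+1)^{3l/2}<0.9D$ \cite{Lub}. As $\sum|\chi(x)|^2=|T|\le(q+1)^l$, the character sum gives more than $0.1|\tG|/|T|^2>|T|$ triangles through $x$. In $E_6^{\pm}(q)$, the element $x$ is regular in a subgroup $F_4(q)$. Finally, $x$ lies in $\PSL_2(7)$ for $G_2$ and ${}^3D_4$, in $\PSL_2(8)$ for ${}^2G_2$, and in $\PSL_2(25)$ for ${}^2F_4$. Each of these contains the required triangle.
\end{proof}

\begin{lemma}\label{iso}
Let $p$ be odd and $x$ a unipotent isometry of a non-degenerate symplectic or unitary space $W$. Then either some $v$ has $e=[v,x]\ne0$, $[e,x]=0$ and $(v,e)=0$, or $(x-1)^2=0$ and the form $(v,[v,x])$ on $W/C_W(x)$ is anisotropic. In the latter case $x$ has rank at most $2$, and at most $1$ if $W$ is unitary.
\end{lemma}
\begin{proof}
If $(x-1)^2\ne0$, choose $v\in[W,x]$ in $\ker(x-1)^2\setminus\ker(x-1)$, and use $C_W(x)=[W,x]^\perp$. Otherwise any isotropic vector of the form will do.
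\end{proof}

\section{The classification}\label{class}

For symplectic and unitary groups, let $N_e$ be the stabiliser of the isotropic point $\<e\>$ and $Q_e$ its unipotent radical. Put $V_e=Q_e/T_e\cong e^\perp/\<e\>$. Then $N_e$ is maximal, and the kernel of its action on $V_e$ is $Q_e$.

If $U$ is totally isotropic, the isometries that are trivial on $U^\perp$ form the additive group of symmetric, or Hermitian, tensors on $U$. They are centralised by the unipotent radical $R_U$ of the stabiliser of $U$. We write $ef$ for the hyperbolic tensor on $\<e,f\>$; it lies in $Q_e\cap Q_f$. The non-trivial elements in row 3 are the anisotropic tensors of rank $2$.

\subsection{The examples}

\begin{prop}\label{sol}
Let $q$ be odd. An involution of $G$ is solitary exactly in the following cases, where $t$ is a lift to the isometry group.
\begin{enumerate}
\item[(a)] $G=\PSL_n^\eps(q)$ and $t$ has eigenspaces of dimensions $k<n-k$, with $k$ odd, and either $n$ even or $3k<n$.
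\item[(b)] $G=\PSL_n^\eps(q)$, $4\mid q-\eps$, and $t^2$ is a non-square in the group of $q-\eps$ scalars. This forces $8\mid n$.
\item[(c)] $G=\PSp_{2m}(q)$, $t^2=1$, and the eigenspaces have dimensions $2k\le2m-2k$, with $k$ odd, and either $m$ even or $3k<m$.
\item[(d)] $G$ is orthogonal, and either $-1\notin\Omega(V)$ and $t\in\Omega(V)$ has rank greater than $2n/3$, or $n\equiv2\pmod4$ and $t^2=-1$.
\end{enumerate}
\end{prop}
\begin{proof}
Lifts of commuting involutions commute or anticommute. Three commuting involutions of rank $k$ with product $1$ have common eigenspaces of dimensions $k/2,k/2,k/2,n-3k/2$. So they exist exactly when $k$ is even and $3k\le2n$. In the symplectic case dimensions are counted in planes. In the orthogonal case the first three spaces can be given equal discriminants. Applying this to $t$, and to $-t$ where it is allowed, gives the numerical conditions.

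Anticommuting lifts require eigenspaces of equal dimension. If $t^2=-1$, then $t$ is conjugate into $Q_8\le\SL_2(q)\otimes1$ and is not solitary, unless $G$ is orthogonal with $n/2$ odd. In that case anticommuting lifts do not exist, and commuting ones have product of square $1$. In the symplectic case, anticommuting lifts of square $1$ have product of square $-1$. In case (b), $(t_1t_2)^2=\pm t_1^2t_2^2$ is a square, and the determinant gives $8\mid n$. Any other class of $\PSL_n^\eps(q)$ with equal eigenspaces has a lift of square $-1$, or one of square $1$ and even rank.

The groups $G_2$, ${}^2G_2$ and ${}^3D_4$ have one class of involutions. The two classes of $F_4(q)$ contain four-groups in $\SL_3(q)$ and $Z(\mathrm{Spin}_8^+(q))$. They fuse to all classes of $E_6^\pm(q)$, $E_7(q)$ and $E_8(q)$, except those of $E_7(q)$ that lift to order $4$. The latter meet $Q_8\le\SL_2(q)$, embedded diagonally in three or seven commuting root subgroups $\SL_2(q)$.
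\end{proof}

\begin{prop}\label{ex}
Cases (i)--(iii) give binary actions.
\end{prop}
\begin{proof}
Case (ii) is clear. In case (i) we need only treat rows 2--6, with $m\ge2$. These subgroups are TI, so take a triangle of conjugates of their non-trivial elements. In rows 2--5 the natural lifts have product $1$, by comparison of fixed spaces. Hence the supports of $x_1$ and $x_2$ meet. This settles row 5. It also settles row 2, since the squares of $\F_9$ form a union of only two additive subgroups of order $3$.

\emph{Row 3.} Three anisotropic binary forms over $\F_3$ with sum $0$ are proportional. If the supports meet in a point $\<b\>$, write $x_1=(t_at_b)^{\pm1}$ and $x_2=(t_bt_c)^{\pm1}$. Then $x_1x_2$ has rank $3$, or has non-degenerate support, or is a hyperbolic tensor.

\emph{Rows 4 and 6.} The group $X=\<x_1,x_2\>$ is a quotient of $\mathbb Z^2{:}3$. So $X=A\<x_1\>$, with $A$ abelian, normal and $2$-generated. In $\SL_2(q)$ this forces $X=\<x_1\>$, because $3\nmid q-1$. Note also that if $x_1$ acts on a Heisenberg group $R$ of order $q^3$, irreducibly on $R/Z(R)$, then $v$ and $v^{x_1}$ do not commute for $v\notin Z(R)$. In row 4, distinct supports would give $X\le R{:}\SL_2(q)$, then $X\le R\<x_1\>$, and then $X\le Z(R)\times\<x_1\>$. This is absurd.

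In row 6, $x_1$ fixes only a $2$-space of the octonions. The group $O_{p'}(A)$ lies in a torus. If $x_1$ moved one of its weights $\mu$, the orbits of $\mu$ and $-\mu$ would give two fixed vectors besides $1$. So $x_1$ centralises $O_{p'}(A)$.

If $[O_p(A),x_1]\ne1$, then this group and $x_1$ lie in a parabolic subgroup. An element of order $3$ in a long root $\SL_2(q)$ fixes a $4$-space. So the Levi factor is short and the radical $Q$ is Heisenberg. Then $[O_p(A),x_1]\le R=[Q,x_1]$, which is impossible as above. Thus $X$ is abelian and $x_2\in\SU_3(q)$. The fixed space now forces $x_2$ to be central there.

\emph{Case (iii).} Work first in $\Sp(V)$. Given pairwise intersecting cosets $\Sp(P_i)g_i$, we must extend the maps $g_i|_{P_i^\perp}$ to one isometry. Together they preserve all inner products. This suffices if the $P_i^\perp$ span $V$, and the case where all $P_i$ are equal is trivial.

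Otherwise $P_i=\<e,f+v_i\>$ with $v_i\in V_e$. We may assume that $P_1\ne P_2$ and $g_1=g_2=1$. On any other $P_i^\perp\cong V_e$ we have $ug_i=u+\phi(u)e$, where $\phi$ vanishes on $(v_i-v_1)^\perp$ and $(v_i-v_2)^\perp$. So $\phi=0$ unless $v_1,v_2,v_i$ are collinear. If they are, then $q=3$. The plane $P_ig_i$ then corresponds to a point of the same line other than $v_1,v_2$, hence to $v_i$, and again $\phi=0$.

In $\PSp_{2m}(3)$, lifted cosets meet up to signs $\eps_{ij}$. The product $\eps_{ij}\eps_{jk}\eps_{ki}$ lies in $\<\Sp(P_i),\Sp(P_j),\Sp(P_k)\>$, which fixes a vector as $m\ge4$. So this product is $1$, and the signs can be removed.
\end{proof}

\begin{prop}\label{four}
For $H$ of the shape in (iv), the action is binary if and only if $(*)$ holds. This happens, for example, if $G=\PSU_n(q)$ with $n\ge7$ contains the image of a reflection $r$, and $H=\<r\>\times T_e$.
\end{prop}
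\begin{proof}
Let $M$ be the subgroup of index $2$ and $t$ the involution. As $M$ is TI, every $H\cap H^g$ is $1$, $\<t\>$, $M$ or $H$. These form a distributive lattice. So $(*)$ implies \eqref{triple}, and Lemma~\ref{conv} applies.

Conversely, decompose a triangle with entries in distinct conjugates $K_i$ of $H$. Any two of $a,b,c$ lie in a common $K_i$. So those lying in conjugates of $M$ lie in the same one, and likewise for $\<t\>$. Hence all three lie in one $K_i$.

In the example, triangles lift to $\GU_n(q)$. By determinants, one entry, say $x_3$, is unipotent. If $x_1$ or $x_2$ has rank $2$, its support contains that of $x_3$, so the two lie in one conjugate of $H$. Otherwise the three supports lie in one point.
\end{proof}

\subsection{A minimal counterexample}
Call a subgroup \emph{listed} if it is as in (i)--(iv), disregarding $(*)$. Let $G$ be binary on $(G:H)$, with $H$ not listed and $|H|$ as small as possible. By Theorem~\ref{known}, $G$ is of Lie type and is not $\PSL_2(q)$ or ${}^2B_2(q)$.

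Call an element \emph{basic} if it is a non-trivial element of a group in rows 1--7. For convenience we also allow $m=2$, with $q$ odd, in row 4. Every non-trivial proper closed subgroup of $H$ is listed. So it is abelian or is $\Sp(P)$ with $q\le3$, and for odd $q$ it has at most one involution. Its $p$-elements are basic, and so are its elements of odd order unless it is $\Sp_2(2)$. All other $p$-elements and elements of odd order in $H$ are generic.

\subsection{Unipotent elements}
Suppose that $p$ divides $|H|$. For odd $p$, say that a $p$-element $x$ is \emph{linked} to $z\ne1$ if $z=[x,g]$ commutes with $x$ and $g$. Then $(x^{-2},x^{g^{-1}},x^g)$ is a commuting triangle. If it stays in $H$, then $z\in H$.

\begin{lemma}
$G$ is symplectic or unitary.
\end{lemma}
\begin{proof}
By Theorem~\ref{known}(b) we may assume that $p$ is odd.

Suppose first that $G$ is not ${}^2G_2(q)$. The proper closed subgroups are $p'$-groups, so by Lemma~\ref{tri}(b) all commuting triangles of $p$-elements stay in $H$. We claim that $H$ contains a root element.

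Let $x\in H$ be a non-trivial $p$-element. In $G_2(3^a)$, the commutator relations link $x$ to a root element unless $x$ is central in a Sylow subgroup. A central element that is not a root element is conjugate, by a simple reflection, to a non-central one.

In the other groups $x$ normalises a Heisenberg radical $Q$, whose centre $Z_0$ is a long root subgroup. If $x\in Q\setminus Z_0$, it is linked to an element of $Z_0$. If $x\notin Q$, it acts non-trivially on the symplectic space $Q/Z_0$, and the first alternative of Lemma~\ref{iso} holds. For linear groups this is because there are complementary invariant Lagrangians. For the others, $x$ has rank at least $3$: the closure of its class in the Levi factor contains a root element, and these have rank at least $3$. A preimage of $v$ or of $e$ now links $x$ to an element of $Q$. This proves the claim.

Root elements whose roots have equal length and make an angle of $60^\circ$ lie in a commuting triangle. So $H$ contains all long root elements $x_\alpha(1)$, or all short ones in $G_2(3^a)$. Their centralisers normalise $H$ and generate $G$, a contradiction.

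Now let $G={}^2G_2(q)$, so $|H|$ is odd. A Sylow $3$-subgroup $U$ is TI. Its elements of order $3$ lie in $U'$, and those outside $Z(U)$ lie in subgroups $A_4$. Elements of $Z(U)^\#$ commute with no involution. By the list of maximal subgroups \cite{BHR}, they therefore normalise no non-trivial abelian $3'$-subgroup. So if $H$ meets $Z(U)$, then $O_{3'}(H)=1$ and $H\le N_G(U)$.

It follows that a triangle of $3$-elements generating $A_4$ has no decomposition. Hence we may assume $H\cap U'\le Z(U)$, and then $Z(U)\le H$ by Lemma~\ref{tri}(b). The group $\cl(Z(U))$ is normal in $N_G(U)$, so it equals $Z(U)$. An element of order $9$ in $H$ would be linked modulo $Z(U)$ to an element of $U'\setminus Z(U)$, which Lemma~\ref{tri}(b) would put in $H$. A non-trivial $3'$-element of $H$ would be generic and inverted from outside $N_G(U)$. So $H=Z(U)$, which is listed.
\end{proof}

\begin{lemma}\label{Q8}
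Let $G=\PSp_{2m}(3)$ and $Y=O_2(\Sp(P))\le H$. Then $\cl(Y)$ equals $\Sp(P)$ or contains $\Sp(P^\perp)$.
\end{lemma}
\begin{proof}
The closure is normal in the maximal subgroup $\Sp(P)\circ\Sp(P^\perp)$. The only other possibility is $\cl(Y)=Y$. But $Y$ is TI, and for independent, pairwise non-orthogonal $a,b,c$, the triangle $(t_a^{-1}t_b,t_b^{-1}t_c,t_c^{-1}t_a)$ has entries in three distinct conjugates of $Y$.
\end{proof}

\begin{lemma}\label{noT}
If $p$ is odd and $H$ contains no $T_e$, then its Sylow $p$-subgroups are as in row 2 or 3.
\end{lemma}
\begin{proof}
Consider a commuting triangle of generic $p$-elements that does not stay in $H$. The intersections of the closures have order divisible by $p$. So $G$ is symplectic, $q\in\{3,9\}$, and these intersections are abelian and centralised by the $x_i$. Taking $p$-parts gives
\begin{equation}\label{ab}
x_1=ab,\quad\text{with $a,b\in H$ commuting, each basic or trivial.}
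\end{equation}

Suppose that $H$ has a non-basic $p$-element $x$, and apply Lemma~\ref{iso} to $V$. In the first alternative, the Eichler transformations in $Q_e$ defined by the multiples of $v$ link $x$ to every element of $T_e^\#$. One of these triangles does not stay in $H$.

In the second alternative, $q\ge5$ and $x$ is an anisotropic symmetric tensor of rank $2$. A line through $\<x\>$ that misses the conic of rank one tensors has $(q+1)/2\ge3$ anisotropic points, and also has hyperbolic points. If all commuting triangles stay in $H$, then $H$ contains this line, and we are back in the first alternative. So some non-basic $x$ satisfies \eqref{ab}.

Let $q=9$. Then $a$ and $b$ are transvections with distinct centres. For $y=ab^{\pm1}$, the group $C_G(y)$ fixes no point of $V$, so normalises no group of transvections with one centre. Hence the triangles formed by the $\F_9$-multiples of $y$ stay in $H$. So $H$ contains the span of $a$ and $b$, and thus some $T_e$.

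Let $q=3$. Then $H$ has no transvection, and the triangle comes from a link with $g\in Q_e$. So $\<b\>=\<a\>^{g^{-1}}\ne\<a\>$. Since $a$ centralises $T_e$, the element $[a,g^{-1}]$ lies in $H\cap Q_e$. It is a generic tensor $ef$; put $U=\<e,f\>$. Each $t_u$ with $u\in U^\perp$ normalises $H$.

Suppose that a basic element of $H$ has support not orthogonal to such a $u$. Write it as $(t_{c}t_{d})^{\pm1}$ with $c\perp u$. Its commutators with $\<t_u\>$ generate $O_2(\Sp\<d,u\>)$, contrary to Lemma~\ref{Q8}. So all basic $3$-elements of $H$ have support $U$. Consequently the triangles $(ef,ef',-e(f+f'))$ with $f'\in U^\perp\setminus U$ stay in $H$. Two elements $ef'$ with non-orthogonal $f'$ have a transvection as commutator, a contradiction.

So all $p$-elements are basic. If $q=3$, a Sylow subgroup has order $3$ by Proposition~\ref{ex}. Otherwise it is a proper subgroup $S$ of some $T_e\cong\F_q$, and we may assume $q\ne9$. Then triangles in $T_e$ stay in $H$.

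If $S$ meets every class in $T_e^\#$, this gives $S=T_e$. If not, we may assume that $1\in S$, that $S$ consists of squares, and that $q\equiv1\pmod4$. Then $S$ contains every square $s$ with $1+s$ a square, so $|S|\ge(q+3)/4$ and $S$ has index $3$. As $q>9$, the group $S$ meets each of its multiples by squares, so equals them all. Thus $S=T_e$, a contradiction.
\end{proof}

\begin{lemma}\label{Todd}
If $p$ is odd and $T=T_e\le H$, then $T$ is closed and is a Sylow subgroup of $H$.
\end{lemma}
\begin{proof}
The group $\cl(T)$ is normal in $N_e$. If it meets $Q_e$ in $T$, it centralises $V_e$ and so equals $T$. Put $W=(H\cap Q_e)/T$.

If $n=3$, then $|H|$ is odd, so $T\trianglelefteq H$. An element of $Q_e\setminus T$ lies in a subgroup $\mathrm{PGL}_2(q)$, and there in a triangle of its conjugates from three distinct Borel subgroups. As no $p'$-subgroup of $\PSU_3(q)$ is listed, this has no decomposition. So $W=0$, as required.

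Let $n\ge4$. If $T$ is not closed, then $\cl(T)=H$ and $W$ is $N_e$-invariant. If $T$ is closed, apply Lemma~\ref{tri}(b) with $K_i=\cl(T,x_i)$. It shows that triangles of non-trivial $p$-elements of $N_e/T$ that commute stay in $H/T$. For $v\in W$ and a transvection $s$ of $V_e$ we have $v^s+v^{s^{-1}}=2v$, so $v^s\in W$.

In both cases, if $W\ne0$ then $H=\cl(H\cap Q_e)$ is normalised by $O^{p'}(N_e)$, whence $N_G(H)\le N_e$. But $W$ then contains an isotropic vector, so $H$ contains a generic tensor $ef$, whose centraliser moves $\<e\>$. Thus $W=0$ and $T$ is closed.

Finally, a $p$-element of $N_H(T)\setminus T$ would be linked modulo $T$ to a non-zero vector of $V_e$, giving $W\ne0$.
\end{proof}

\begin{lemma}\label{Teven}
If $p=2$ then, up to a graph automorphism, some $T=T_e$ is closed and is a Sylow subgroup of $H$.
\end{lemma}
\begin{proof}
By Theorem~\ref{known}(b) we may assume that $T\le H$ and $n\ge4$.

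\emph{Step 1: every involution of $H$ is a root element.} Let $x\in H$ be a non-root involution. It is generic.

Suppose that $G=\Sp_4(q)$. Then $x$ determines a flag $\<e\><U$, and $C_G(x)$ is a Sylow subgroup. In the abelian group $Q_e$, take a triangle of conjugates of $x$ with three distinct lines $U_i$. If it does not stay in $H$, the intersections are root subgroups normalised by $Q_e$, and one is short. By symmetry $H$ then contains the short root subgroup of a line $U'\ne U$ through $\<e\>$. Its $C_G(x)$-conjugates generate $Q_e$.

Either way $H$ contains a conjugate of $x$ with the same point and another line. So $O^{2'}(N_e)$ normalises $H$. By the graph automorphism the same holds for the stabiliser of $U$. Then $H$ is normal in $G$, a contradiction.

In the other groups we may assume that $x$ has rank $2$. Indeed, if not, Theorem~\ref{known}(c) lets us assume that a triangle of conjugates of $x$ does not stay in $H$. Then $x=ab$ with $a,b$ in listed groups of even order. One of these is $\Sp(P)$, with $q=2$, and the other has a transvection outside it. So $H$ has two commuting transvections, and their product has rank $2$.

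Now $x\in Q_e\setminus T_e$ for some $e$. A triangle of conjugates of $x$ in $Q_e$, whose images span a plane of $V_e$, stays in $H$. For otherwise all the intersections are $T_e$, and so $x\in T_e$. In the symplectic case this is because the abelian group $Q_e$ normalises them. In the unitary case they are transvection groups, and the supports of the $x_i$ meet only in $\<e\>$.

In the symplectic case $Q_e$ is an orthogonal space with radical $T_e$. The triangles above connect all non-singular vectors outside $T_e$, and these generate $Q_e$. So in all cases we may assume that $x=ef$, with support $U$. The triangles replace $f$ by any $f'\in U^\perp\setminus U$ in the symplectic case, and by any isotropic $f'\in e^\perp$ with $(f,f')\in\F_q^\times$ in the unitary case. Since $e$ and $f$ play symmetric roles, we reach a conjugate of $x$ in $H$ whose support $U'$ is opposite to $U$. Then $G=\<R_U,R_{U'}\>$ normalises $H$, a contradiction.

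It follows that $\cl(T)\cap Q_e=T$, so $T$ is closed as before. Also $T$ contains every involution of a Sylow subgroup of $H$ containing it.

\emph{Step 2: no $x\in H$ has $x^2\in T^\#$.} Such an $x$ is generic. It has one Jordan block of size $3$ and, say, $k$ blocks of size $2$. So $G$ is unitary. Write $x=x_0x'$, where $x_0\in\SU_3(q)$ gives the block of size $3$. A triangle of conjugates of $x$ with all squares in $T$ stays in $H$, since otherwise all the intersections equal $T$.

Suppose that $k\ge1$ and $(k,q)\ne(1,2)$. There is a triangle $(x_0,y_0,z_0)$ of elements of order $4$ in a Sylow subgroup of $\SU_3(q)$. There is also a commuting triangle $(x',y',z')$ of conjugates of $x'$: use the trace forms of $\F_{q^k}$. Then $y_0y'$ and $y_0z'$ lie in $H$. Hence so does $x'$, contrary to Step 1.

Suppose that $(k,q)=(1,2)$. The support of $x$ is $U\perp\<v\>$, with $U$ totally isotropic of dimension $2$. Write $U=\{\text{span of }e_1,e_2,e_3\}$ with $e_1+e_2+e_3=0$. The Eichler transformations defined by $(e_i,v)$ have product a tensor on $U$. Multiply them by tensors $s_i$ on $U$ so that the product becomes $1$. We may take each $s_i$ non-zero on $U/\<e_i\>$, as the three linear conditions are pairwise independent.

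This gives a triangle of conjugates of $x$ with squares in the groups $T_{e_i}$. It cannot stay in $H$, by Step 1. It cannot be decomposed either, since $x$ has rank $3$ and basic elements have rank $1$.

So $k=0$, and $W=(H\cap Q_e)/T$ contains a non-isotropic vector $v$. If $v'$ and $v+v'$ are non-isotropic, then $v'\in W$. Take $v'=\lambda v+u$ with $u\perp v$. We find that $W$ contains an isotropic vector, contrary to Step 1, unless $G=\PSU_4(2)$.

In $\PSU_4(2)$ the group $Q_e$ normalises $H\cap Q_e\cong Q_8$, and hence $H$. It is transitive on the points opposite $\<e\>$, so Step 1 gives $H\le N_e$. Take pseudo-reflections $r_1,r_2,r_3$ of determinant $\omega$, of order $3$, whose centres have Gram matrix with off-diagonal entries $1,1,\omega$. The triangle $(r_1^{-1}r_2,r_2^{-1}r_3,r_3^{-1}r_1)$ consists of conjugates of $x$ with distinct squares. Its decomposition shows that $H$ contains a pseudo-reflection, which commutes with $T$. In an orthonormal basis,
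\[\left(\mathrm{diag}(\omega,1)\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}\right)\left(\mathrm{diag}(1,\omega)\oplus\begin{pmatrix}0&\omega\\\omega^2&0\end{pmatrix}\right)=\omega\,\mathrm{diag}(1,1,\omega,1).\]
Both factors are conjugate to elements of $H$. The product $r$ is not generic, as $C_G(r)$ fixes no isotropic point. So $\<r\>$ is closed, and by Lemma~\ref{tri}(a) it lies in the closure of one of the factors. But $r$ moves the centres of both transvections, a contradiction.
\end{proof}

\begin{lemma}\label{frob}
Suppose that $T=T_e\le H$, and put $Y=N_H(T)/T$. If $q$ is even then $Y=1$. If $q$ is odd and $H$ has no four-group, then $|Y|\le2$. If $q>3$, then $H$ contains no other $T_f$.
\end{lemma}
\begin{proof}
The $p'$-group $Y$ acts faithfully on $V_e$. Suppose that $y\in Y$ has order $4$ or odd prime order. Choose an irreducible $\F_p\<y\>$-submodule $A$ on which $y$ is faithful. For $0\ne v\in A$, the triangle $(y,y^v,(yy^v)^{-1})$ modulo $T$ does not stay in $H$, since $H\cap Q_e=T$.

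With $K_i=\cl(T,x_i)$, the intersections are listed and contain $T$. None is $\Sp(P)$, for then $H$ would contain both this group and a $Q_e$-conjugate of it, and so commuting transvections with distinct centres. So $a,b,c$ are involutions modulo $T$, and $q$ is odd. Thus an involution $b_v\in H$ inverts $y$ and $y^v$ modulo $T$, and so fixes $v$. By Lemma~\ref{dih}, two of the $b_v$ generate a dihedral group containing a four-group. This gives the first two claims.

If $T_f\le H$ with $\<f\>\neq\<e\>$, then $\<T,T_f\>=\SL_2(q)$. So $Y$ contains the scalars $\F_q^\times$ on $V_e$. These are central, so are inverted by no $b_v$ unless $q\le3$.
\end{proof}

\begin{cor}\label{even}
If $q$ is even then $|H|$ is odd.
\end{cor}
\begin{proof}
Otherwise $N_H(T)=T\ne H$, so $q=2$. Then $H=O(H)T$, and $O(H)$ is abelian and inverted by $T$. Each $x\in O(H)^\#$ is a product of two transvections, has order $3$, and has as support a non-degenerate plane through $e$. Commuting preserves this plane, so $H\cong S_3$. In the symplectic case $H$ is listed. In the unitary case $x=\mathrm{diag}(\omega,\omega^2,1,\dots,1)$ is generic and lies in a commuting triangle of its conjugates generating $3^2$. This contradicts Lemma~\ref{tri}(b).
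\end{proof}

\subsection{The Sylow $2$-subgroups}
Let $q$ be odd. If $G=\PSp_{2m}(3)$, then $H\ne\Sp(P)$. For $m\ge4$ this group is listed. For $m=3$, the triangle $(-1_{P_1},-1_{P_2},-1_{P_3})$ given by an orthogonal decomposition of $V$ would contradict Lemma~\ref{tri}(a).

By the previous subsection, $H$ contains no quasisimple group of Lie type in characteristic $p$. If $x\in H$ is generic and semisimple, then each factor $J$ of $O^{p'}(C_G(x))$ normalises $H$. Hence
\begin{equation}\label{cent}
\text{$N_H(\<x\>)$ centralises $J$, unless $q=3$, $J\in\{\SL_2(3),A_4\}$ and $O_2(J)\le H$.}
\end{equation}

\begin{lemma}\label{geninv}
If $x\in H$ is a generic involution, then $C_H(x)$ is cyclic.
\end{lemma}
\begin{proof}
By Theorem~\ref{known}(b), $G$ has more than one class of involutions. We read the centralisers from \cite[Table 4.5.1]{GLS3}.

Suppose that the exception in \eqref{cent} occurs. If $J=A_4$, then $J=\Omega_3(3)$ in $\Omega_n(3)$. An involution of $O_2(J)$ has rank $2$ and is not solitary, so it is generic. But $O_2(J)$ does not centralise its factor $\Omega^\pm_{n-2}(3)$, contrary to \eqref{cent}. So $J$ is a long root $\SL_2(3)$.

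If $G$ is symplectic, Lemma~\ref{Q8} gives $H=\Sp(P)$, which is excluded. If $G$ is neither symplectic nor unitary, then $J\le\SL_3(3)$. The subgroup $3^2{:}Q_8$ is then $2$-transitive on nine points. By Theorem~\ref{known}(d), the $3'$-group $H$ involves $S_8$, which is absurd.

So $G$ is unitary, $n\ge5$, and $J=\SU(W)$ for a plane $W$. The involution $-1_W$ is not solitary, so is generic. Its centraliser is maximal, so $H$ is normal in it and consists of elements supported on $W$. Apply Lemma~\ref{tri}(b) to the conjugates $\mathrm{diag}(-1,-1,1)$, $\mathrm{diag}(1,-1,-1)$, $\mathrm{diag}(-1,1,-1)$. It shows that $H$ contains a reflection. So $H$ contains all reflections of $W$, and hence the scalar $y$ of order $4$ on $W$.

Choose isotropic $e\in W$ and $f\in W^\perp$. The tensors $e(\lambda f)$ form, with $y$, a Frobenius group. It contains a triangle $(y,y^v,(y^{-2})^w)$ whose supports meet pairwise in $\<e\>$. Decomposing gives $y\in T_e$, which is absurd.

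Thus $C_H(x)$ centralises $O^{p'}(C_G(x))$. It is therefore cyclic, unless $G=\Omega_n(q)$ with $n\ge5$ odd and $x$ has rank $2$. (Here we include $\PSp_4(q)$.) In that case write $x=r_1r_2$, where $r_1,r_2,r_3$ are reflections in orthogonal vectors of equal norm. Choose the norm so that $-r_i\notin G$. Then $r_2r_3\notin H$, so $H\cap\cl(r_2r_3)$ has even order. Its unique involution commutes with $x$ and $r_2r_3$, so it is scalar on both their fixed spaces. It is therefore $-r_2$, a contradiction.
\end{proof}

\begin{cor}\label{inv}
$H$ has no four-group, and its involutions are solitary. It contains no root subgroup $\SL_2(q)$, so its proper closed subgroups are abelian. No involution of $H$ inverts a non-trivial $p$-element of $H$.
\end{cor}
\begin{proof}
By Lemma~\ref{tri}(b), a four-group in $H$ would contain a generic involution, contrary to Lemma~\ref{geninv}. Suppose that $x_1\in H$ lies in a triangle of conjugate involutions. Then $x_1\notin K_2$, so $K_1\cap K_3$ has even order. As $x_1$ normalises this group, it centralises an involution in it. This involution must be $x_1$, so $K_3$ contains a four-group, a contradiction.

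A root $\SL_2(q)$ in $H$ has $q=3$ by Lemma~\ref{frob}. Its central involution is solitary, so it is some $\Sp(P)$. Now $N_H(T_e)=T_e\times\<-1_P\>$ for $e\in P$. Any other $T_f\le H$ generates with $T_e$ a group $\SL_2(3)$ with centre in $N_H(T_e)$, so $f\in P$. The Frattini argument gives $H=\Sp(P)$, which is excluded.

In the symplectic case, solitary involutions have eigenvalues $\pm1$, so they invert no basic $p$-element. In the unitary case, suppose that $t$ inverts $s\in T_e^\#$. Decomposing $(t,ts,s^{-1})$ shows that $\cl(t)$ meets $T_e$. But $e$ lies in a totally isotropic eigenspace of $t$ of dimension $n/2$. Conjugating by $C_G(t)$ gives commuting transvections of $H$ with distinct centres, a contradiction.
\end{proof}

In particular $|H|$ is odd unless $G$ is classical with $n\ge4$.

\begin{lemma}\label{ord4}
If $y\in H$ has order $4$, then $q\equiv3\pmod4$ and $t=y^2$ is as in Lemma~\ref{nonreg}(a), (b) or (c). In case (b), $t=-1_P$, and $y$ has order $4$ on $P$ and order at most $2$ on $P^\perp$.
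\end{lemma}
\begin{proof}
Regular elements of order $4$ require $h\le4$, and their squares are not solitary. So Lemma~\ref{nonreg} applies, and we must exclude a triangle $(y,y^v,t^w)$ with $t^w\ne t$.

The group $K=\cl(t)$ is abelian, or has cyclic Sylow $2$-subgroups by Lemma~\ref{geninv}. So it has a normal $2$-complement, and each of its involutions has closure $K$. In a decomposition, $a$ or $c$ therefore has even order, and so $t^w$ lies in $H$ or $H^v$. Both $tt^w$ and $t^vt^w$ are $p$-elements, so Corollary~\ref{inv} gives $t^w=t$ or $t^w=t^v$. The latter gives $y^v=y$, and again $t^w=t$.
\end{proof}

\begin{lemma}\label{plane}
If $G$ is symplectic and $t=-1_P\in H$, then $H\cap\Sp(P)=\<t\>$.
\end{lemma}
\begin{proof}
Otherwise choose a closed $K$ with $L=K\cap\Sp(P)>\<t\>$ minimal, and assume that $K=\cl(L)$. Then $\Sp(P^\perp)$ normalises $K$, so $C_K(t)=L$. By minimality $L/\<t\>$ is TI in $\PSL_2(q)$, and it is proper by Corollary~\ref{inv}.

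Distinct $\Sp(P)$-conjugates of $K$ meet in abelian groups containing $t$, hence in $\<t\>$. By Lemma~\ref{tri}(a), $\PSL_2(q)$ is binary on the cosets of $L/\<t\>$. By Theorem~\ref{known}(a), or by inspection for $q=3$, we have $q\le5$ and $L=Q_8$. Lemmas~\ref{ord4} and~\ref{Q8} exclude these cases.
\end{proof}

\begin{lemma}\label{cyc}
The Sylow $2$-subgroups of $H$ are cyclic.
\end{lemma}
\begin{proof}
Otherwise $H$ contains $Q_8=\<y,j\>$, and by Lemma~\ref{tri}(c) we may take $y$ generic. Apply Lemma~\ref{ord4} and \eqref{cent}. The exception in \eqref{cent} would give a four-group in $H$, so $j$ centralises $O^{p'}(C_G(y))$.

In the unitary case, $j$ interchanges two eigenspaces of $y$ of dimension at least $2$. In the orthogonal case, $j$ induces a graph automorphism on $\SU_m(q)$ with $m\ge3$. Both are impossible. In the symplectic case, $j$ is scalar on each eigenspace of $y$ in $P^\perp$. Then one of $j$ and $yj$ lies in $\Sp(P)$, contrary to Lemma~\ref{plane}.
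\end{proof}

\begin{prop}
$H$ is a $p'$-group.
\end{prop}
\begin{proof}
Otherwise $q$ is odd, and a Sylow $p$-subgroup $M$ of $H$ is as in rows 1--3. Its elements act quadratically on $V$. Two such elements generate a $p$-group or a group involving $\SL_2(p)$ \cite[Theorem 3.8.1]{Gor}. So $M\trianglelefteq H$, by Lemma~\ref{cyc} and the Baer--Suzuki theorem. Involutions of $H$ centralise $M$, by Corollary~\ref{inv}. It suffices to show that $|H:M|\le2$, for then $H$ is listed. In row 1 this is Lemma~\ref{frob}.

In rows 2 and 3, an element of $H$ of prime order at least $5$ is generic and fixes the support $U$ of $M$ pointwise. Its centraliser moves $U$, which is impossible. So $H/M$ is a $2$-group, and $H$ has at most one involution.

Suppose that $y\in H$ has order $4$, and put $t=y^2=-1_P$. Then $q=3$ and $U\le P^\perp$. Choose a basis $e,e'$ of $U$ consisting of eigenvectors of $y$. For $\phi\in\mathrm{End}(P)$, the elements of $R_U$ given by $z\otimes e+\phi(z)\otimes e'$, with $z\in P$, have commutators in the span of $e^2+\mathrm{tr}(\phi)ee'+\det(\phi)e'^2$.

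We can choose $\phi$ so that this tensor generates $M$. Take $\phi\in\F_3[y|_P]$ if $y$ is scalar on $U$, and take $\phi$ anticommuting with $y|_P$ otherwise. We obtain a Frobenius group $3^2{:}\<y\>$ in $N_G(M)/M$, and so $yy^v\in t^wM$ with $t^w\ne t$. A decomposition puts $t^w$ in $H$ or $H^v$, so $t^w\in\{t,t^v\}$. Both are impossible in the Frobenius group.
\end{proof}

\subsection{Stabilisers of order prime to $p$}
Now $q$ is arbitrary. The group $H$ is a $p'$-group with cyclic Sylow $2$-subgroups, so it is soluble with a normal $2$-complement.

We first dispose of some exceptional groups. If $G$ is a Ree group, then $H$ is TI of odd order. A characteristic subgroup of $H$ also gives a binary action, so $H$ is elementary abelian by minimality. Non-regular elements of odd prime order occur only in ${}^2F_4(q)$, where they lie in subgroups $\Sp_4(q)$ or ${}^2B_2(q)$ \cite{Shi}. They lie in non-commuting triangles there, by Lemma~\ref{mac}, Theorem~\ref{known}(a), or in $A_4$ for order $3$. So all elements of $H^\#$ are regular, $H$ is cyclic, and Lemma~\ref{reg}(b) gives a contradiction.

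Suppose that $G=G_2(q)$ and that $x\in H$ is basic. The non-trivial characters of the odd order group $H$ are non-real, so $H$ fixes a $2$-space of the octonions. Hence $H\le C_G(x)=\SU_3(q)$. Then $\PSU_3(q)$ is binary on the cosets of $H/\<x\>$, and minimality gives $H=\<x\>$.

So the basic elements of $H$ are from rows 4 and 5. Any two of odd order commute. Indeed, they generate a $p'$-group of odd order, acting faithfully on a space of dimension at most $2$ in row 5 and at most $4$ in row 4. Its non-trivial constituents have odd degree, and come in dual pairs in row 4, so they are linear. Consequently
\begin{equation}\label{odd}
\text{if $|H|$ is odd, then no generic $y\in H$ satisfies \eqref{heis}.}
\end{equation}
For such a triangle cannot stay in $H$, and a decomposition would make it commute.

\begin{lemma}
All Sylow subgroups of $H$ are cyclic.
\end{lemma}
\begin{proof}
Suppose that $Y\le H$ is elementary abelian of order $r^2$, with $r$ odd.

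Assume first that $Y$ lifts to an abelian subgroup of $\tG$, so that it lies in a torus. As the root system is irreducible, at least three subgroups of order $r$ in $Y$ are kernels of roots. At most two consist of basic elements. So some non-basic $y\in Y$ is non-regular, and $Y$ acts non-trivially on a factor $J$ of $O^{p'}(C_G(y))$. Since $[J,Y]\le H$ and $r\nmid2p$, this forces $q=2$. Then Lemma~\ref{nonreg} contradicts \eqref{odd}.

So $r$ divides $|Z|$. In $E_6^\pm(q)$, elements of order $3$ are non-regular, and \eqref{odd} applies again. Hence $G=\PSL_n^\eps(q)$ and $Y=\<y,y'\>$, where $y'$ permutes the $r$ eigenspaces of $y$ cyclically. If $n>r$, we argue with $J$ as before.

If $n=r$, let $T$ be the diagonal torus centralising $y$. Then $H$ contains the image of $[T,y']$, which is isomorphic to $\mathbb Z[\zeta]/((q-\eps)(1-\zeta)^{-2})$ for $\zeta$ a primitive $r$th root of unity. This is non-cyclic, which has been excluded, unless $G=\PSL_3(4)$. In that group $H$ is TI and $y$ lies in a subgroup $A_4$, a contradiction.
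\end{proof}

Thus $H'$ is a cyclic Hall subgroup of odd order, and $H'\cap Z(H)=1$.

\begin{lemma}\label{normal}
If $\<x\>\trianglelefteq H$ has odd prime order, then $x$ is basic.
\end{lemma}
\begin{proof}
Suppose not. There is a triangle of conjugates of generators of $\<x\>$, with $x_1=x$, that is not contained in $\<x\>$. This follows from Lemmas~\ref{mac}, \ref{nonreg} and~\ref{reg}; for a pseudo-reflection in $\PSU_3(q)$, use the three coordinate pseudo-reflections. No such triangle stays in $H$, and by Lemma~\ref{tri}(b) it does not commute.

Decompose it. A basic element of $H$ of odd order commutes with its conjugates, so it centralises $x$. The order of the automorphism of $\<x\>$ induced by a $2$-element of $H$ depends only on the order of that element. Now $a$ and $b$ induce inverse automorphisms of $\<x\>$, and by Lemma~\ref{tri}(c) these are non-trivial. Therefore
\begin{equation}\label{invert}
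\text{for every such triangle, some $2$-element $g\in H$ inverts both $x_1$ and $x_2$.}
\end{equation}
In particular $q$ is odd, $G$ is classical and $n\ge4$. By \eqref{cent} and Lemma~\ref{cyc}, $g$ centralises $O^{p'}(C_G(x))$.

Suppose that $x$ acts irreducibly and non-trivially on an elementary abelian $p$-subgroup $A$. Apply \eqref{invert} to $x$ and $x^v$, for each $v\in A^\#$. By Lemma~\ref{dih}, $N_H(A)$ involves a four-group, a contradiction. So $x$ centralises every abelian $p$-subgroup that it normalises.

Suppose that $x$ is not regular. If $x\in\Sp(P)$, then $g\in\Sp(P)$, contrary to Lemma~\ref{plane}. So \eqref{heis} holds. Put $R=O_p(\<x,x^v\>)=[R,x]$, and assume as we may that $v\in R$. By the previous paragraph and \cite[(24.7)]{Asc}, $R$ is special with $R'=C_R(x)$. The element $g$ centralises $R'$ and fixes $vR'$. Hence
\[[v,v^{x^i}]=[v,v^{x^i}]^g=[v,v^{x^{-i}}]=[v^{x^i},v].\]
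As $p$ is odd, these commutators are trivial. So $R$ is abelian, a contradiction.

Thus $x$ is regular and lies in no proper parabolic subgroup. Let $T$ be its centraliser in $\tG$; then $[T,g]$ maps into $H$. After scaling $x$, the element $g$ interchanges the eigenlines for $\lambda$ and $\lambda^{-1}$, for each eigenvalue $\lambda\ne1$.

In the symplectic case this makes $g$ an involution with lift of square $-1$. In the orthogonal case $g^2$ has rank at most $2$, so $g^2=1$ by Lemma~\ref{ord4}; the eigenspaces of $g$ then differ in dimension by at most $2$. Neither involution is solitary. So $G=\PSL_n^\eps(q)$. By Lemma~\ref{ord4} and Proposition~\ref{sol}, either $g$ is as in Proposition~\ref{sol}(b), or $G$ is unitary and a power of $g^2$ is a reflection.

Let $G$ be unitary, so that $q\equiv3\pmod4$ in both cases. The irreducible $x$-summands of $V$ are non-degenerate of odd dimension. So $g$ interchanges two of them, $V_1$ and $V_2$. If $g$ is an involution, then $8\mid n$ and $V\ne V_1\perp V_2$. Take $\tau\in T$ of order $4$ on $V_1\perp V_2$, trivial elsewhere and inverted by $g$. Then $\<g,[\tau,g]\>$ is a four-group in $H$.

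Otherwise take $\tau$ of order $4$ on $V_1$, with its determinant corrected on the centre of the reflection. Then $[\tau,g]\in H$ has order $4$ and is inverted by $g$. Both cases contradict Lemma~\ref{cyc}.

Finally let $G$ be linear, so $q\equiv1\pmod4$ and $8\mid n$. Put $s=q^{n/2}$. Here $T$ lies in a Singer cycle, and $[T,g]$ maps onto $H_0=\mu_{s+1}/\{\pm1\}\le H'$. What we have proved applies to each subgroup of prime order in $H_0$. So every element of $H_0^\#$ is irreducible.

As $s\ge625$, Hasse's bound gives $\theta\in\F_s$ with both $\theta^2-4$ and $\theta+1$ non-squares. Take a triangle in $\SL_2(s)\le\SL_n(q)$ with all traces $\theta$. Its entries are conjugate into $H_0$, and it does not commute, so it does not stay in $H$. Since the proper closed subgroups have order $2$, an involution $b$ inverts $x_1$ and $x_2$.

A lift of $b$ centralises $\F_q(\theta)=\F_s$, so it is an $\F_s$-multiple of $x_1x_2-x_2x_1$. Its square lies in $-(\theta+1)\F_s^{\times2}$, and so is a non-square. But this square lies in $\F_q$, all of whose elements are squares in $\F_s$.
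\end{proof}

\begin{lemma}
$H$ is cyclic.
\end{lemma}
\begin{proof}
Otherwise $H'$ has a non-central element $x$ of prime order, which is basic. A group of pseudo-reflections is central in its normaliser. So $x\in\Sp(P)$ has order $3$, and it is inverted by a $2$-element $g\in H$. The element $g$ has square $-1$ on $P$. It is not an involution, as involutions are solitary. It does not have order $4$, by Lemmas~\ref{ord4} and~\ref{plane}.

So $g$ has order at least $8$ and is generic, and $q\equiv11\pmod{12}$. The centraliser of $g$ in $\Sp(P)$ has order $q+1$ and normalises $\<x\>$. This is impossible, since $g$ inverts $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{ex} and~\ref{four}, it remains to show that $H=\<y\>$ is listed. All triangles now commute, by Lemma~\ref{tri}(c), and we may assume that $|H|>2$.

We first remove the elements allowed in row 4 with $m=2$. They are conjugate to pseudo-reflections of order $3$ in $\GU_2(q)\le\Sp_4(q)$. Such pseudo-reflections generate a subgroup $\SL_2(3)$, whose image $A_4$ contains a non-commuting triangle of them. So they do not lie in $H$.

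Suppose that $y$ is regular. By Lemma~\ref{reg}(a), $y=y_1y_2$ with $y_1,y_2$ conjugate to $y$, and these elements commute. So each power $u$ of $y$ is a product of two commuting conjugates of $u$. This is impossible for a solitary involution, and for a pseudo-reflection by Proposition~\ref{ex}. By Lemma~\ref{normal}, $G$ is symplectic and $|H|$ is odd. Lemma~\ref{mac} then gives $y^3=1$, so $y$ is not regular after all.

So Lemma~\ref{nonreg} applies with $u=y^2$, and \eqref{heis} cannot hold. Case (d) was dealt with above. In case (a), $n\ge4$ by Lemma~\ref{normal}, and $\<y^2\>$ is in row 5, so $H$ is listed. In case (b), Lemmas~\ref{plane} and~\ref{mac} show that $y^2$ is $-1_P$ or has order $3$. In the latter case irreducibility gives $q\equiv2\pmod3$. Again $H$ is listed.

In case (c), $y$ has order $4$. Write $V=V_0\perp V_1$, both summands $y$-invariant, with $\dim V_0\in\{1,3\}$ and $4\mid\dim V_1$. On $V_1$ the element $y$ lies in a group $Q_8$. On $V_0$ it is trivial, or has order $4$ in $\PSL_2(q)$ and so lies in a triangle of its conjugates \cite{Mac}. Together these give a non-commuting triangle of conjugates of $y$. This is the final contradiction.
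\end{proof}

\section{Intransitive actions}\label{last}

\begin{proof}[Proof of Theorem~\ref{intrans}]
The conditions are necessary, by Theorem~\ref{main} and the proof of Lemma~\ref{tri}(a). For sufficiency we check the second hypothesis of Lemma~\ref{conv} for each stabiliser $H\ne G$.

If $H$ is cyclic, its subgroup lattice is distributive. If $H$ is abelian but not cyclic, then $H=M\times\<t\>$, with $M$ in row 1 or 7, and $t=1$ unless $|M|$ is odd and $t$ is an involution. Any other stabiliser meets $M$ in $1$, $M$ or a group from row 2. By \eqref{triple}, at most two distinct groups from row 2 occur in $M$. So the lattice generated is again distributive.

Finally let $H=\Sp(P)$ with $q\le3$. If $q=3$, no abelian stabiliser meets $H$ in a subgroup of order $4$ or $6$. Indeed, $\SL_2(3)$ has non-commuting triangles of conjugates of elements of such a subgroup, contrary to Lemma~\ref{tri}(c). If $q=2$, no stabiliser has order $3$. So the non-trivial proper intersections $H\cap G_\beta$ are transvection groups or the centre of $H$.

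These meet pairwise trivially, and no triangle has non-trivial entries in three of them. Hence any three pairwise intersecting cosets of them have a common element. Two cosets of distinct subgroups share at most one element, so the whole family has a common element.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Asc} M. Aschbacher, \emph{Finite Group Theory}, 2nd ed., Cambridge University Press, 2000.
\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge University Press, 2013.
\bibitem{dVG} C. del Valle and N. Gill, The binary actions of sporadic groups, arXiv:2609.02508.
\bibitem{GG1} N. Gill and P. Guillot, The binary actions of alternating groups, arXiv:2303.06003.
\bibitem{GG2} N. Gill and P. Guillot, The binary actions of simple groups with a single conjugacy class of involutions, arXiv:2402.02269.
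\bibitem{GGL} N. Gill, P. Guillot and M. W. Liebeck, The binary actions of simple groups of Lie type of characteristic 2, arXiv:2402.08357.
\bibitem{GLS22} N. Gill, M. W. Liebeck and P. Spiga, \emph{Cherlin's Conjecture for Finite Primitive Binary Permutation Groups}, Lecture Notes in Math. 2302, Springer, 2022.
\bibitem{Gor} D. Gorenstein, \emph{Finite Groups}, Harper and Row, 1968.
\bibitem{GLS3} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{Gow} R. Gow, Commutators in finite simple groups of Lie type, \emph{Bull. London Math. Soc.} 32 (2000), 311--315.
\bibitem{KL} P. Kleidman and M. W. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.
\bibitem{Lub} F. L\"ubeck, Smallest degrees of representations of exceptional groups of Lie type, \emph{Comm. Algebra} 29 (2001), 2147--2169.
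\bibitem{Mac} A. M. Macbeath, Generators of the linear fractional groups, \emph{Proc. Sympos. Pure Math.} 12 (1969), 14--32.
\bibitem{Shi} K. Shinoda, The conjugacy classes of the finite Ree groups of type $(F_4)$, \emph{J. Fac. Sci. Univ. Tokyo} 22 (1975), 1--15.
\end{thebibliography}
\end{document}
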